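\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\KL}{d_{\mathsf{KL}}}
\newcommand{\TV}{d_{\mathsf{TV}}}

\begin{document}
\title{An Elementary Proof of the Statistical Limits of\\ Semi-Random Planted Subgraph Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monotone adversary, which may delete any edge that was not planted, can make a large planted subgraph of an Erd\H{o}s--R\'enyi graph undetectable. Elimelech and Huleihel proved this for subgraphs of strongly sub-logarithmic maximum density, and gave a second impossibility condition for denser subgraphs. Their argument relies on a Kahn--Kalai-type threshold theorem and on an earlier lower bound for the model without an adversary.

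We prove both parts of their theorem from first principles, in about a page. The threshold theorem is replaced by Markov's inequality for a sum of geometric waiting times, and the earlier lower bound is derived from one binomial expansion. The conclusion is also stronger: the optimal risk tends to one, the adversary runs in polynomial time, and the whole sub-logarithmic range is covered. This last point confirms a conjecture of Elimelech and Huleihel under the size assumption of their theorem.
\end{abstract}

\section{Introduction}

Planted subgraph detection asks whether a copy of a known graph $\Gamma$ has been hidden in a random graph $\calG(n,q)$. When $\Gamma$ is large and sparse, it may give itself away through the edge count or the maximum degree \cite{EHa}. These statistics depend on the background being exactly random. Elimelech and Huleihel \cite{EHb} therefore considered a semi-random model, in which an adversary deletes non-planted edges before the statistician sees the graph.

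Their main impossibility result, restated below as Theorem~\ref{thm:EH}, has two parts. For the first, they observe that a copy of $\Gamma$ in the null graph allows the adversary to imitate the alternative. They obtain such a copy from the threshold theorem of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}, which rests on the spread lemma (see \cite{FKNP}). That theorem loses a logarithmic factor in the edge probability, and this leaves a range of densities undecided. The second part is quoted from \cite[Thm.~12]{EHa}. It is natural to ask:

\begin{center}
\fbox{\parbox{0.85\textwidth}{\centering\emph{Can the limits of robust detection be derived directly from the definition of maximum density?}}}
\end{center}

\noindent We show that they can. The point is that the adversary may waste vertices. It reads the vertices of the null graph once, discarding each one that does not extend its partial copy of $\Gamma$. It succeeds with high probability whenever the expected number of vertices it needs is $o(n)$.

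\paragraph{Main contributions.} Suppose that $\Gamma$ has $k$ vertices and maximum density $\mu$, and that planted edges are present with probability $p$.
\begin{itemize}
\item \emph{A short proof.} We show that the optimal risk tends to one if either $kq^{-2\mu}$ or $k^2(1+\chi^2(p\|q))^{\mu}$ is $o(n)$. These conditions contain the two parts of \cite[Thm.~1]{EHb}, with the same constants. The whole proof is Section~\ref{sec:LB}, and its only tools are the Markov and Cauchy--Schwarz inequalities.
\item \emph{Consequences.} For $k$ polynomially smaller than $n$, detection is impossible whenever $\mu=o(\log n)$, which includes the range left open in \cite{EHb}. In a separate appendix, a variant of the second argument gives the exact threshold constant when $k=n^{o(1)}$.
\end{itemize}

\paragraph{Related work.} Semi-random graph models go back to Blum and Spencer \cite{BS}, and the deletion model for cliques to Feige and Krauthgamer \cite{FK}. The idea of having both adversaries strip the graph down to one copy of $\Gamma$ is due to \cite[Prop.~1]{EHb}. We keep it and reprove it.

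Greedy embedding along a degeneracy order is folklore. The waiting-time analysis adapts the treatment of the greedy algorithm for independent sets and colorings by Grimmett and McDiarmid \cite{GM}, and the cost $q^{-d}$ of finding a common neighbor of $d$ vertices is familiar from the subgraph query problem \cite{ABHM}. The closest recent statement we know is Yang's \cite[Lemma~5.2]{Yang}, proved for a different purpose. It embeds degenerate graphs using a Chernoff bound and a union bound over all small vertex sets, and it could also replace \cite{MNSZ} here. The one-pass argument needs neither estimate.

The overlap formula for the second moment of a likelihood ratio is standard \cite{ABDL}, and is also the starting point of \cite{EHa}. For the second part we claim only a short evaluation of this formula.

\paragraph{Notation.} Logarithms are natural and $[n]=\{1,\dots,n\}$. A graph $\s{H}$ has vertex set $v(\s{H})$ and edge set $e(\s{H})$. Copies of a graph need not be induced. As in \cite{EHb}, $k\ll n$ means that $k\le n^{1-\delta}$ for some fixed $\delta>0$ and all large $n$. We write $\TV$ and $\KL$ for the total variation distance and the Kullback--Leibler divergence. For Bernoulli laws, $\chi^2(p\|q)=\frac{(p-q)^2}{q(1-q)}$ and $\KL(p\|q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}$.

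Section~\ref{sec:model} recalls the model and Section~\ref{sec:main} states the results. Section~\ref{sec:LB} proves the main theorem, Section~\ref{sec:UB} proves the complementary upper bound, and Section~\ref{sec:out} lists open questions.

\section{Problem Setup and Preliminaries}\label{sec:model}

Fix $0<q<p\le 1$. Let $\Gamma=\Gamma_n$ be a graph with $k\le n$ vertices, none of them isolated. The observed graph on $[n]$ arises in one of two ways.
\begin{itemize}
\item Under $\calH_0$, we draw $\s{G}\sim\calG(n,q)$. The adversary then deletes any edges it likes.
\item Under $\calH_1$, we choose a uniform copy of $\Gamma$ in the complete graph on $[n]$ and call its edges the \emph{planted pairs}. Pairs become edges of $\s{G}$ independently, with probability $p$ if planted and $q$ otherwise. The adversary, who knows the copy, then deletes any non-planted edges it likes.
\end{itemize}
Adversaries may be randomized. A test $\psi$ maps the resulting graph $\s{G}_{\s{adv}}$ to $\{0,1\}$. Its risk and the optimal risk are
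\[
\s{R}(\psi)\triangleq\sup_{\text{adversaries}}\Big\{\pr_{\calH_0}[\psi(\s{G}_{\s{adv}})=1]+\pr_{\calH_1}[\psi(\s{G}_{\s{adv}})=0]\Big\},
\qquad
\s{R}^\star\triangleq\inf_\psi\s{R}(\psi),
\]
where the supremum is over pairs of adversaries, one for each hypothesis.

\begin{definition}[Maximum subgraph density]
We write $\mu=\mu(\Gamma)$ for the largest value of $|e(\s{H})|/|v(\s{H})|$ over nonempty subgraphs $\s{H}$ of $\Gamma$.
\end{definition}

The lower bounds use this definition only in the following form:
\begin{equation}\label{eq:density}
\text{any $j$ vertices of $\Gamma$ span at most $\mu j$ edges.}
\end{equation}
Finally, let $\ell(1)\triangleq p/q$ and $\ell(0)\triangleq(1-p)/(1-q)$ be the likelihood ratio of a single pair. Under $\s{Bern}(q)$ it has mean $1$ and second moment
\[
\lambda\triangleq\frac{p^2}{q}+\frac{(1-p)^2}{1-q}=1+\chi^2(p\|q).
\]

\section{Main Results}\label{sec:main}

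We first state the impossibility theorem and the two inequalities from which it follows. We then compare them with the guarantee for the scan test.

\paragraph{Lower bounds.} The result to be proved is the following.

\begin{theorem}[{Elimelech and Huleihel \cite[Thm.~1]{EHb}}]\label{thm:EH}
We have $\liminf_{n\to\infty}\s{R}^\star>0$ in each of the following cases.
\begin{enumerate}
\item $\mu=o(\log k/\log\log k)$ and $k\ll n$.
\item For some fixed $\alpha,\varepsilon>0$,
\[
\alpha\log k\le\mu\le\frac{(1-\varepsilon)\alpha}{2+\alpha\log(1+\chi^2(p\|q))}\,\log n.
\]
\end{enumerate}
\end{theorem}

We derive it, with the stronger conclusion $\s{R}^\star\to1$, from a non-asymptotic statement.

\begin{theorem}\label{thm:finite}
For every $n$ and every $\Gamma$,
\begin{align}
\s{R}^\star&\ge 1-\frac{kq^{-2\mu}}{n},\label{eq:A}\\
\s{R}^\star&\ge 1-\frac12\sqrt{\exp\Big(\frac{k^2\lambda^{\mu}}{n}\Big)-1}.\label{eq:B}
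\end{align}
\end{theorem}

It is conjectured in \cite[Sec.~3.1]{EHb} that impossibility extends to all densities $\mu=o(\log k)$. Inequality \eqref{eq:A} proves this for $k\ll n$. The next example shows that sparsity alone, with no restriction on $k$, does not suffice.

\begin{example}[Forests and stars]
A forest has $\mu<1$, so \eqref{eq:A} gives $\s{R}^\star\to1$ whenever $k=o(n)$. On the other hand, a star with $pk\ge(1+\varepsilon)qn$ is detected by the maximum degree. Indeed, with high probability all degrees are at most $(q+o(1))n$ under $\calH_0$, while under $\calH_1$ the center keeps $(p-o(1))k$ protected edges.
\end{example}

\paragraph{Upper bounds.} Let $\Gamma_{\max}$ be a subgraph of $\Gamma$ attaining $\mu$. For $\kappa\in(q,p)$, the scan test $\psi_{\s{scan}}$ of \cite{EHa,EHb} outputs $1$ if some copy of $\Gamma_{\max}$ in the complete graph has at least a $\kappa$ fraction of its edges in the observed graph. For completeness we include its guarantee, with the standard proof.

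\begin{theorem}[{cf.\ \cite[Thm.~3]{EHb}}]\label{thm:scan}
If $\liminf_{n\to\infty}\mu\,\KL(p\|q)/\log n>1$, then $\s{R}(\psi_{\s{scan}})\to0$ for every fixed $\kappa<p$ close enough to $p$.
\end{theorem}

For every $\Gamma$ with $k\le n^{1-\delta}$, the transition therefore occurs at a density of order $\log n$. By \eqref{eq:A} and Theorem~\ref{thm:scan},
\begin{equation}\label{eq:summary}
\s{R}^\star\to1\ \text{ if }\ \mu\le\frac{(1-\varepsilon)\delta\log n}{2\log(1/q)},
\qquad
\s{R}^\star\to0\ \text{ if }\ \mu\ge\frac{(1+\varepsilon)\log n}{\KL(p\|q)}.
\end{equation}
Appendix~\ref{app:sharp} shows that the second constant is exact when $k=n^{o(1)}$.

\section{Proof of Lower Bound}\label{sec:LB}

We begin by checking that the two inequalities imply the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:EH}]
In the first case, $\mu=o(\log n)$ and $k\le n^{1-\delta}$, so $kq^{-2\mu}/n\le n^{-\delta+o(1)}$. In the second case,
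\[
\log(k^2\lambda^\mu)\le\Big(\frac2\alpha+\log\lambda\Big)\mu\le(1-\varepsilon)\log n,
\]
so $k^2\lambda^\mu/n\le n^{-\varepsilon}$. A constant test has risk $1$, and hence $\s{R}^\star\to1$ by \eqref{eq:A} and \eqref{eq:B}, respectively.
\end{proof}

\begin{proof}[Proof of \eqref{eq:A}]
\emph{Finding a copy.} By \eqref{eq:density}, every nonempty induced subgraph of $\Gamma$ has a vertex of degree at most $2\mu$. Remove such vertices one at a time and list them in reverse order as $u_1,\dots,u_k$. Then $u_i$ has $d_i\le2\mu$ neighbors among $u_1,\dots,u_{i-1}$.

For the analysis, regard $\calG(n,q)$ as the restriction to $[n]$ of a random graph on $\{1,2,\dots\}$ with edge probability $q$. Set $x_0=0$. Let $x_i$ be the first vertex after $x_{i-1}$ that is adjacent to $x_j$ for every earlier neighbor $u_j$ of $u_i$.

Reveal the vertices in increasing order, each with its edges to smaller vertices. Given everything revealed before it, a candidate for $x_i$ is accepted with probability $q^{d_i}$. Thus $x_i-x_{i-1}$ is geometric with mean $q^{-d_i}$. On the event $\calE\triangleq\{x_k\le n\}$, this greedy pass finds a copy of $\Gamma$ inside $[n]$. By Markov's inequality,
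\begin{equation}\label{eq:markov}
\pr[\calE^c]\le\frac{\E[x_k]}{n}=\frac1n\sum_{i=1}^kq^{-d_i}\le\frac{kq^{-2\mu}}{n}.
\end{equation}

\emph{The adversaries.} Under $\calH_1$, delete every non-planted edge. What remains is a uniform copy of $\Gamma$ with each edge kept independently with probability $p$. Call its law $\Pi$.

Under $\calH_0$, relabel the vertices by an independent uniform permutation and run the greedy pass. If it fails, do nothing. If it succeeds, keep each edge of the copy independently with probability $p$ and delete all other edges. The relabeled graph has law $\calG(n,q)$ whatever the permutation is, so the two are independent. Hence, given success, the copy is uniform in the original labels, and the output has law $\Pi$. Every test therefore satisfies
\[
\s{R}(\psi)\ge\pr[\calE]\cdot\Pi[\psi=1]+\Pi[\psi=0]\ge\pr[\calE],
\]
and \eqref{eq:markov} completes the proof.
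\end{proof}

\begin{proof}[Proof of \eqref{eq:B}]
Let both adversaries do nothing, and let $Q$ and $P$ be the laws of $\s{G}$ under $\calH_0$ and $\calH_1$. Writing $\s{A}_f$ for the indicator that the pair $f$ is an edge, the likelihood ratio is
\[
\s{L}\triangleq\frac{\mathrm dP}{\mathrm dQ}=\E_{\Gamma_1}\prod_{f\in e(\Gamma_1)}\ell(\s{A}_f),
\]
where $\Gamma_1$ is a uniform copy of $\Gamma$. Let $\Gamma_2$ be an independent uniform copy, and let $J$ be the number of vertices the two copies share. By \eqref{eq:density}, they share at most $\mu J$ edges. Under $Q$ the variables $\ell(\s{A}_f)$ are independent, with mean $1$ and second moment $\lambda\ge1$, so
\[
\E_Q[\s{L}^2]=\E\big[\lambda^{|e(\Gamma_1)\cap e(\Gamma_2)|}\big]\le\E\big[\lambda^{\mu J}\big].
\]
Any $j$ given vertices all lie in $\Gamma_2$ with probability $\prod_{i=0}^{j-1}\frac{k-i}{n-i}\le(k/n)^j$. Hence $\pr[J=j]\le\binom kj(k/n)^j$, and
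\[
\E_Q[\s{L}^2]\le\sum_{j=0}^k\binom kj\Big(\frac{k\lambda^\mu}{n}\Big)^j=\Big(1+\frac{k\lambda^\mu}{n}\Big)^k\le\exp\Big(\frac{k^2\lambda^\mu}{n}\Big).
\]
Finally, by the Cauchy--Schwarz inequality, every test satisfies
\[
\s{R}(\psi)\ge1-\TV(P,Q)=1-\tfrac12\E_Q|\s{L}-1|\ge1-\tfrac12\sqrt{\E_Q[\s{L}^2]-1}.\qedhere
\]
\end{proof}

\begin{remark}
The null adversary in \cite{EHb} samples uniformly from all copies of $\Gamma$ in $\s{G}$, and \cite[Remark~1]{EHb} notes the computational cost of this. The adversary above makes one pass over the vertices. Theorem~\ref{thm:EH} thus holds even if adversaries must run in polynomial time.
\end{remark}

\section{Proof of Upper Bound}\label{sec:UB}

\begin{proof}[Proof of Theorem~\ref{thm:scan}]
Let $\Gamma_{\max}$ have $r$ vertices and $h=\mu r$ edges, and note that $h\to\infty$. If $\kappa$ is close enough to $p$, then by continuity $\mu\,\KL(\kappa\|q)\ge(1+\gamma)\log n$ for some $\gamma>0$ and all large $n$.

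Under $\calH_0$, deletions cannot increase the number of edges observed in any copy. There are at most $n^r$ copies, so the Chernoff bound $\pr[\s{Binomial}(h,q)\ge\kappa h]\le e^{-h\KL(\kappa\|q)}$ shows that the Type-I error is at most $n^re^{-\mu r\KL(\kappa\|q)}\le n^{-\gamma r}\to0$.

Under $\calH_1$, the planted copy of $\Gamma_{\max}$ has $\s{Binomial}(h,p)$ edges present, and none can be deleted. By Chebyshev's inequality, the Type-II error is at most $\frac{p(1-p)}{(p-\kappa)^2h}\to0$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:out}

The impossibility theorem of \cite{EHb} follows from two readings of \eqref{eq:density}. Each new vertex of $\Gamma$ requires at most $2\mu$ edges, and two copies of $\Gamma$ share at most $\mu$ edges per common vertex. We leave two questions open.
\begin{enumerate}
\item \emph{Subgraphs of polynomial size}: For $k=n^{1-\delta}$, the bounds in \eqref{eq:summary} differ by a constant factor. Which parameters of $\Gamma$ determine the exact threshold?
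\item \emph{Efficient tests}: Our arguments are information-theoretic and do not bear on the semidefinite test of \cite[Thm.~4]{EHb}. For which $\Gamma$ is that test optimal among efficient ones?
\end{enumerate}

\appendix

\section{The Sharp Constant for Subgraphs of Subpolynomial Size}\label{app:sharp}

This appendix is not needed for Theorem~\ref{thm:EH}. The upper and lower bounds of \cite{EHb} match exactly when $p=1$ and $\mu=\omega(\log k)$. Replacing the second moment by a fractional moment gives a match for every $p$. The device is borrowed from information theory \cite{Gal,Hay}. For cliques, the constant goes back to \cite{ACV}.

\begin{prop}
If $k=n^{o(1)}$ and $\mu\,\KL(p\|q)\le(1-\varepsilon)\log n$ for a fixed $\varepsilon\in(0,1)$, then $\s{R}^\star\to1$. This holds even if the adversaries do nothing.
\end{prop}

\begin{proof}
For $t\in(0,1]$, let $\lambda_t\triangleq\E[\ell(B)^t]$, where $B\sim\s{Bern}(p)$. Since $\E[\log\ell(B)]=\KL(p\|q)>0$, Jensen's inequality gives $\lambda_t\ge1$. Also $t^{-1}\log\lambda_t\to\KL(p\|q)$ as $t\to0$. We may thus fix $t$, independent of $n$, such that $\lambda_t^\mu\le n^{(1-\varepsilon/2)t}$.

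Identify $v(\Gamma)$ with $[k]$ and let $m=\lfloor n/k\rfloor=n^{1-o(1)}$. To plant a uniform copy, choose a uniform sequence $V=(V_1,\dots,V_k)$ of disjoint $m$-subsets of $[n]$, and send each $i$ to an independent uniform $x_i\in V_i$. Let $P_V$ be the planted law given $V$, and let $P,Q$ be as in Section~\ref{sec:LB}. The law $P$ is a mixture of the laws $P_V$. By convexity of $\TV$ and Pinsker's inequality $2\TV^2\le\KL$, it suffices to show that $\KL(P_V\|Q)\to0$ uniformly in $V$.

The likelihood ratio of $P_V$ is $\s{L}_V=\E_y\prod_{ij\in e(\Gamma)}\ell(\s{A}_{y_iy_j})$, with $y$ uniform on $V_1\times\dots\times V_k$. Work under $P_V$, and let $\calF$ be generated by $x$ and the indicators of the planted pairs. Given $\calF$, the factors of non-planted pairs are independent with mean $1$. For $ij\in e(\Gamma)$, the pair $y_iy_j$ is planted exactly when $y_i=x_i$ and $y_j=x_j$. The set $\{i:y_i=x_i\}$ equals a given $S$ with probability at most $m^{-|S|}$. Therefore
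\[
Z\triangleq\E[\s{L}_V\mid\calF]\le\sum_{S\subseteq[k]}m^{-|S|}\prod_{ij\in e(\Gamma):\,i,j\in S}\ell(\s{A}_{x_ix_j}).
\]
The planted indicators are independent $\s{Bern}(p)$ variables. Using $(\sum a_S)^t\le\sum a_S^t$ for $a_S\ge0$, and then \eqref{eq:density}, we get
\[
\E[Z^t]\le\sum_{S\subseteq[k]}m^{-t|S|}\lambda_t^{\mu|S|}=\big(1+m^{-t}\lambda_t^\mu\big)^k.
\]
Two applications of Jensen's inequality now give
\[
\KL(P_V\|Q)=\E[\log\s{L}_V]\le\E[\log Z]\le\frac1t\log\E[Z^t]\le\frac{k\lambda_t^\mu}{t\,m^t}\le n^{-\varepsilon t/2+o(1)}\to0.\qedhere
\]
\end{proof}

\end{document}
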